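\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hg}{\widehat{\lie g}}
\newcommand{\hb}{\widehat{\lie b}}
\newcommand{\hh}{\widehat{\lie h}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\newcommand{\lv}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
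\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Fusion products with arbitrary highest weight modules]{Fusion products of Demazure modules with arbitrary highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be a complex simple Lie algebra and let $M$ be any finite--dimensional graded highest weight module for $\lie g[t]$. We characterize the levels $\ell$ at which all fusion products $D(\ell,\ell\mu)*M$ are obtained by translating the defining relations of $M$. They are the integers $\ell\ge\kappa(M)$, where $\kappa(M)$ is the first level at which $M$ is acyclic for the Demazure functors. In this range we give a presentation, independent of the parameters, of the fusion product of $M$ with any number of such Demazure modules. The known decomposition theorems are the case where $M$ is itself a Demazure module. We compute $\kappa(M)$ for irreducible modules and Weyl modules, and for all Demazure modules in simply laced type. Finally, for every $\lie g$ and every positive level, we show that independence of the parameters can fail below the threshold.
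\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra with highest root $\Theta$, and let $\lie g[t]$ be its current algebra. Feigin and Loktev \cite{FL} introduced a graded version of the tensor product of cyclic $\lie g[t]$--modules, called the fusion product. Its construction involves one complex parameter for each factor. The dimension of a fusion product is evident. Its defining relations, and its independence of the parameters, are known only for special families.

One such family comes from the $\lie g$--stable affine Demazure modules $D(\ell,\lambda)$, indexed by a level $\ell$ and a dominant weight $\lambda$. Let $\Gamma$ be the set of dominant weights $\mu$ such that $(\mu,\alpha)\in\Z$ for all roots $\alpha$. Venkatesh \cite{V} proved that
\begin{equation}\label{old}
D(\ell,\ell\mu_1)*\cdots*D(\ell,\ell\mu_m)*D(\ell,\lambda)\cong D(\ell,\ell(\mu_1+\cdots+\mu_m)+\lambda),\qquad \mu_j\in\Gamma,
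\end{equation}
when $\lambda(h_\Theta)\le\ell$. In that case $D(\ell,\lambda)$ is the irreducible module $V(\lambda)$. The case $\lambda=0$ is due to Fourier and Littelmann \cite{FoL2}, and the restriction on $\lambda$ was removed in \cite{CSVW} and \cite{VV}. Fusion products of Kirillov--Reshetikhin modules were determined by Naoi \cite{N2,N3}. The strongest extension of \eqref{old} that we know is due to Dumanski \cite{Du}, and settles a conjecture of Ravinder \cite{R}. It identifies $D(\ell_1,\ell_1\mu_1)*\cdots*D(\ell_m,\ell_m\mu_m)*D(k,\lambda)$ with a generalized Demazure module when $\ell_1\ge\cdots\ge\ell_m\ge k$.

In this paper the last factor is an \emph{arbitrary} non--zero graded quotient $M$ of a local Weyl module $\Wl(\lambda)$. For $\mu\in\Gamma$, consider the endomorphism
$$\tau_\mu: x^-_\alpha\otimes t^r\mapsto x^-_\alpha\otimes t^{r+(\mu,\alpha)}$$
of $\bu(\lie n^-[t])$. Let $T_{\ell,\mu}M$ be the quotient of $\Wl(\lambda+\ell\mu)$ by the relations $\tau_\mu(u)$, where $u\in \bu(\lie n^-[t])$ runs over the relations of $M$. We shall see that $T_{\ell,\mu}D(\ell,\lambda)\cong D(\ell,\lambda+\ell\mu)$. So \eqref{old} says that fusion with $D(\ell,\ell\mu)$ translates the relations of the last factor. Our main result, Theorem \ref{main}, says exactly when this happens.

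\begin{thm*}
There is an integer $\kappa(M)$, with $0\le\kappa(M)\le\max\{0,\lambda(h_\Theta)-1\}$, such that the following are equivalent for $\ell\in\Z_+$:
\begin{enumerate}
\item[(a)] $\ell\ge\kappa(M)$;
\item[(b)] $D(\ell,\ell\mu)*M\cong T_{\ell,\mu}M$ for all $\mu\in\Gamma$;
\item[(c)] all higher Demazure functors vanish on $M$, placed at level $\ell$.
\end{enumerate}
If $\ell_1\ge\cdots\ge\ell_m\ge\kappa(M)$ and $\mu_j\in\Gamma$, then for every choice of parameters
$$D(\ell_1,\ell_1\mu_1)*\cdots*D(\ell_m,\ell_m\mu_m)*M\cong T_{\ell_1,\mu_1}\cdots T_{\ell_m,\mu_m}M.$$
\end{thm*}

We call $\kappa(M)$ the \emph{threshold} of $M$. In Theorem \ref{values} we show that it vanishes only for $M=\Wl(\lambda)$, and that for $\lambda\neq0$,
\begin{align*}
\kappa(V(\lambda))&=\lambda(h_\Theta)-1&&\text{for all $\lie g$},\\
\kappa(D(k,\lambda))&=\min\{k,\lambda(h_\Theta)\}-1&&\text{for simply laced $\lie g$}.
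\end{align*}
For these modules the theorem therefore holds one level below the ranges of \cite{V} and \cite{Du}, and (b) holds no further. If $\lie g$ is not simply laced and $\lambda(h_\Theta)>k$, we prove only that $\kappa(D(k,\lambda))$ is $k-1$ or $k$.

Below the threshold the presentation fails, but one could still hope for independence of the parameters. This is predicted by the Feigin--Loktev conjecture for graded cyclic modules, as formulated in \cite{Du} and \cite{KM}. Theorem \ref{example} shows that it is false.

\begin{thm*}
For every $\lie g$, every $\ell\ge1$ and every long simple root $\alpha_i$, there is a module $M$ as above such that the graded character of $D(\ell,\ell\omega_i)*D(\ell,\ell\omega_i)*M$ depends on the parameters.
\end{thm*}

Section \ref{prelim} fixes notation, and Section \ref{modules} collects what we need on Weyl modules, Demazure modules and Demazure functors. In Section \ref{fusion} we construct a surjection from $T_{\ell,\mu}M$ onto the fusion product and reduce the main theorem to Proposition \ref{key}, which is proved in Section \ref{proofkey}. Its main step is an extremal weight argument: a failure of acyclicity on any affine Schubert variety is visible in the global sections on a $\lie g$--stable one. Section \ref{thresholds} computes thresholds and Section \ref{dependence} contains the counterexample.

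\section{Preliminaries}\label{prelim}

\subsection{} Our notation is close to that of \cite{V}. Fix $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with roots $R\supset R^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$. We write $x^\pm_\alpha$ for the root vectors and $h_\alpha$ for the coroots, and abbreviate them to $x_i^\pm$, $h_i$ when $\alpha=\alpha_i$. The symbols $P$, $P^+$, $Q^+$, $W$, $w_0$ have their usual meaning. The invariant form is normalized by $(\Theta,\Theta)=2$. Let $L$ be the lattice spanned by the long roots, so that $(P,L)\subset\Z$, and put
$$\Gamma=\{\mu\in P^+:(\mu,\alpha)\in\Z\ \text{ for all }\alpha\in R\}\supset L\cap P^+ .$$
The algebra $\lie g[t]=\lie g\otimes\C[t]$ and its enveloping algebra $\bu(\lie g[t])$ are graded by the powers of $t$. The irreducible $\lie g$--module $V(\lambda)$ is regarded as a graded $\lie g[t]$--module concentrated in degree zero.

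\subsection{The affine Lie algebra} Let $\hg=\lie g[t,t^{-1}]\oplus\C K\oplus\C d$, with its standard subalgebras $\hh\subset\hb$ and null root $\delta$. The simple roots and coroots are $\alpha_j$, $h_j$ for $j\in I\cup\{0\}$, where $\alpha_0=\delta-\Theta$ and $h_0=K-h_\Theta$. Let $\Lambda_0$ be the fundamental weight of the node $0$, and fix $\hat\rho$ with $\hat\rho(h_j)=1$ for all $j$. A weight is integral, rational or dominant if its values on the $h_j$ are respectively integers, rational or non--negative.

The affine Weyl group is $\hW=W\ltimes t_L$. The extended affine Weyl group is $\widetilde W=\hW\rtimes\Sigma$, where $\Sigma$ consists of diagram automorphisms. It contains $t_\mu$ for all $\mu\in\Gamma$, and
\begin{equation}\label{transl}
t_\mu(\ell\Lambda_0+\lambda+r\delta)=\ell\Lambda_0+\lambda+\ell\mu+\big(r-(\lambda,\mu)-\tfrac{\ell}{2}(\mu,\mu)\big)\delta .
\end{equation}
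For $\mu\in\Gamma$ the longest element of $Wt_\mu W$ is $y_\mu=w_0t_\mu$, and $y_\mu^{-1}=y_{-w_0\mu}$.

The translation $t_\mu$ lifts to an automorphism $\tau_\mu$ of $\hg$ that sends $x_\alpha^\pm\otimes t^r$ to $x_\alpha^\pm\otimes t^{r\mp(\mu,\alpha)}$ and fixes $\lie h\otimes t^r$ for $r\ne0$. It maps $\lie n^-[t]$ into itself.

\subsection{}\label{KV} We use the Kawamata--Viehweg theorem in the following form \cite[Section 9.1]{La}. Let $\pi:Z\to X$ be a birational morphism of projective varieties, with $Z$ smooth. Let $H$ be a $\Q$--Cartier $\Q$--divisor on $X$ such that $\pi^*H$ has simple normal crossing support. Then the sheaf $\omega_Z(\lceil\pi^*H\rceil)$ has no higher direct images under $\pi$. If $H$ is ample, this sheaf has no higher cohomology.

\section{Weyl modules, Demazure modules and Demazure functors}\label{modules}

\subsection{Weyl modules} For $\lambda\in P^+$, the module $\Wl(\lambda)$ is generated by a vector $v$ of weight $\lambda$ and degree zero, subject to
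$$\lie n^+[t]\,v=0,\qquad t\lie h[t]\,v=0,\qquad (x_i^-)^{\lambda(h_i)+1}v=0\quad(i\in I).$$
It is finite--dimensional \cite{CP}. By a \emph{highest weight module of weight $\lambda$} we mean a non--zero graded quotient $M$ of $\Wl(\lambda)$. We denote its generator by $v_M$ and put
$$\cI(M)=\{u\in\bu(\lie n^-[t]):uv_M=0\}.$$
This left ideal is homogeneous in weight and degree, and $M\cong\bu(\lie n^-[t])/\cI(M)$ as $\lie n^-[t]$--modules.

If $A$ is a finite--dimensional graded $\lie g[t]$--module, $A\lv\ell$ denotes its extension to $\lie g[t]\oplus\C K\oplus\C d$ in which $K$ acts by $\ell$ and $d$ by the degree. Thus $A\lv{\ell+1}=A\lv\ell\otimes\C_{\Lambda_0}$. We write $\simeq$ for an isomorphism up to a shift of degrees, that is, up to a twist by some $\C_{c\delta}$.

\subsection{Demazure modules}\label{demmod} Let $\Lambda$ be dominant integral and $w\in\hW$. The Demazure module $V_w(\Lambda)$ is the $\hb$--submodule of the irreducible $\hg$--module $V(\Lambda)$ generated by the weight space of weight $w\Lambda$. For $k\ge1$ and $\lambda\in P^+$, choose $w$ and $\Lambda$ with $w\Lambda=k\Lambda_0+w_0\lambda$. Then $V_w(\Lambda)=D(k,\lambda)\lv k$, where $D(k,\lambda)$ is a highest weight module of weight $\lambda$. We put $D(0,0)=\C$. We need the following known facts.
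\begin{enumerate}
\item[(1)] The generator of $D(k,\lambda)$ is killed by $(x^-_\Theta\otimes t)^{\max\{0,\lambda(h_\Theta)-k\}+1}$. If $\lambda(h_\Theta)\le k$, then $D(k,\lambda)=V(\lambda)$. See \cite[Section 2]{V}.
\item[(2)] For $\mu,\nu\in\Gamma$ we have $D(\ell,\ell(\mu+\nu))\cong D(\ell,\ell\mu)\otimes D(\ell,\ell\nu)$ as $\lie g$--modules \cite{FoL1}.
\item[(3)] Let $\lie g$ be simply laced. Then $\Wl(\lambda)\cong D(1,\lambda)$ \cite{FoL2}. For every $k\ge1$ this module has a graded filtration whose quotients are shifts of modules $D(k,\nu)$; see \cite{J} and \cite[Section 4.3]{N1}.
\end{enumerate}

\subsection{Demazure functors} From now on a \emph{$\hb$--module} is finite--dimensional and $\hh$--semisimple, with integral weights. Let $\mathbf G\supset\mathbf B$ be the Kac--Moody group of $\hg$ and its Borel subgroup. After a shift of degrees, which we suppress, an indecomposable $\hb$--module is a $\mathbf B$--module. So a $\hb$--module $N$ defines a vector bundle $\cL(N)$, with fibre $N^*$, on each Schubert variety $X_w\subset\mathbf G/\mathbf B$. Put
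$$\cD^p_wN=H^p(X_w,\cL(N))^*,\qquad \cD_w=\cD_w^0,\qquad \cD^p_j=\cD^p_{s_j}.$$
The functor $\cD_w$ is right exact, and the $\cD^p_w$ fit into long exact homology sequences. For $\sigma\in\Sigma$ we put $\cD_{w\sigma}N=\cD_w(\sigma_*N)$, where $\sigma_*N$ is $N$ transported by a lift of $\sigma$ to $\hg$. We have $\sigma_*\cD^p_j=\cD^p_{\sigma(j)}\sigma_*$.

A word $\bi=(i_1,\dots,i_n)$ in $I\cup\{0\}$ defines a Bott--Samelson variety $Z_\bi$. It comes with a surjection $\pi:Z_\bi\to X_w$, where $w$ is the Demazure product of $\bi$. The following facts are standard; see \cite[Chapters VII and VIII]{Ku}.
\begin{enumerate}
\item[(D1)] The variety $X_w$ is normal and $R\pi_*\cO_{Z_\bi}=\cO_{X_w}$. We write $\cD^p_\bi=\cD^p_w$. The fibration $Z_{j\bi}\to\mathbb P^1$ gives exact sequences
$$0\to\cD_j\cD^p_\bi N\to\cD^p_{j\bi}N\to\cD_j^1\cD_\bi^{p-1}N\to0.$$
In particular $\cD_\bi=\cD_{i_1}\cdots\cD_{i_n}$.
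\item[(D2)] The module $\cD_jN$ is a module for the minimal parabolic subgroup $\mathbf P_j$. If $A$ is a $\mathbf P_j$--module, then $\cD_j^p(A\otimes N)=A\otimes\cD^p_jN$. Moreover
$$\ch\cD_jN-\ch\cD_j^1N=\Delta_j(\ch N),\qquad\text{where }\ \Delta_jf=\frac{f-e^{-\alpha_j}s_jf}{1-e^{-\alpha_j}}.$$
\item[(D3)] If $\Lambda$ is dominant integral, then $\cD_w\C_\Lambda=V_w(\Lambda)$ and $\cD_w^p\C_\Lambda=0$ for $p>0$. If all $\Lambda(h_j)>0$, then $\cL(\C_\Lambda)$ is ample.
\item[(D4)] Let $\bi$ be reduced. Then $\pi$ is birational. Omitting the $a$--th letter gives a divisor $Z_a\subset Z_\bi$, and $Z_1,\dots,Z_n$ cross normally and form a basis of $\operatorname{Pic}Z_\bi$. The roots $\beta_a=s_{i_n}\cdots s_{i_{a+1}}\alpha_{i_a}$ are the $n$ positive roots made negative by $w$. Put
$$E(\xi)=\sum_{a=1}^n\xi(h_{\beta_a})Z_a .$$
For integral $\xi$ this is the pull--back of a Cartier divisor on $X_w$ of class $\cL(\C_\xi)$. Finally, $\omega_{Z_\bi}\cong\cO(-E(\hat\rho)-\sum_aZ_a)$.
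\end{enumerate}

\subsection{} We call a $\hb$--module $N$ \emph{acyclic} if $\cD_w^pN=0$ for all $w\in\hW$ and $p>0$. An extension of acyclic modules is acyclic. Part (iii) of the next lemma is the character argument of \cite{FoL1}.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] $N$ is acyclic if and only if $\cD^1_j\cD_\bi N=0$ for all $j$ and all words $\bi$.
\item[(ii)] If $N$ is acyclic and $y\in\widetilde W$, then $\cD_yN$ is acyclic and $\ch\cD_yN=\Delta_y(\ch N)$, where $\Delta_y$ is the Demazure operator of $y$.
\item[(iii)] Let $A$ be a finite--dimensional graded $\lie g[t]$--module with $A\lv\ell$ acyclic. Then
$$\dim\cD_{y_\mu}A\lv\ell=\dim D(\ell,\ell\mu)\cdot\dim A,\qquad\mu\in\Gamma.$$
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from (D1) and (D2). Modulo $\delta$, the character of $A\lv0$ is $\widetilde W$--invariant, so multiplication by it commutes with the Demazure operators. Since $\cD_{y_\mu}\C_{\ell\Lambda_0}\simeq D(\ell,\ell\mu)\lv\ell$ by (D3), part (iii) follows from (ii).
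\end{proof}

\section{The fusion product theorem}\label{fusion}

\subsection{} For $z\in\C$, let $M^z$ be the module $M$ with $x\otimes f(t)$ acting as $x\otimes f(t+z)$. Let $M_1,\dots,M_k$ be highest weight modules of weights $\lambda_1,\dots,\lambda_k$, and let $z_1,\dots,z_k$ be distinct. The module $\mathbf V=M_1^{z_1}\otimes\cdots\otimes M_k^{z_k}$ is generated by $\mathbf v=v_{M_1}\otimes\cdots\otimes v_{M_k}$ \cite{FL}. It is filtered by
$$F^r\mathbf V=\bu(\lie g[t])_{\le r}\,\mathbf v=\bu(\lie n^-[t])_{\le r}\,\mathbf v,$$
where the subscript bounds the degree in $t$. The associated graded module is the fusion product $M_1^{z_1}*\cdots*M_k^{z_k}$. It is a highest weight module of weight $\lambda_1+\cdots+\lambda_k$ \cite[Section 3.3]{V}, and for $k=1$ it is $M_1$.

A homogeneous element $u\in\bu(\lie n^-[t])$ kills the generator of the fusion product exactly when $(u+u')\mathbf v=0$ for some $u'$ of the same weight and lower degree.

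\subsection{} Let $M$ be a highest weight module of weight $\lambda$, and let $\ell\in\Z_+$ and $\mu\in\Gamma$. With $v$ the generator of $\Wl(\lambda+\ell\mu)$, define
$$T_{\ell,\mu}M=\Wl(\lambda+\ell\mu)\big/\bu(\lie g[t])\,\tau_\mu(\cI(M))\,v .$$
This is a highest weight module, and $T_{\ell,\mu}$ preserves surjections. It suffices to impose $\tau_\mu(u)v=0$ for a set of generators $u$ of the left ideal $\cI(M)$. For example, $T_{\ell,\mu}V(\lambda)$ is defined by
$$(x_\alpha^-\otimes t^{(\mu,\alpha)+1})v=0\quad(\alpha\in R^+),\qquad (x_i^-\otimes t^{(\mu,\alpha_i)})^{\lambda(h_i)+1}v=0\quad(i\in I).$$

The next lemma adapts the construction of surjections in \cite{FoL2} and \cite{V} to arbitrary relations.

\begin{lem}\label{surj}
There is a surjection of graded $\lie g[t]$--modules
$$T_{\ell,\mu}(M_1^{z_1}*\cdots*M_k^{z_k})\longrightarrow(T_{\ell,\mu}M_1)^{z_1}*M_2^{z_2}*\cdots*M_k^{z_k}.$$
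\end{lem}
\begin{proof}
Let $\theta$ be the endomorphism $x_\alpha^-\otimes f\mapsto x^-_\alpha\otimes(t-z_1)^{(\mu,\alpha)}f$ of $\lie n^-[t]$. We construct linear maps $\phi_1:M_1^{z_1}\to(T_{\ell,\mu}M_1)^{z_1}$ and $\phi_s:M_s^{z_s}\to M_s^{z_s}$, $s\ge2$, that preserve the generators and satisfy $\phi_s\circ x=\theta(x)\circ\phi_s$ for $x\in\lie n^-[t]$.

Using the untwisted actions, put $\phi_1(uv_{M_1})=\tau_\mu(u)v$. This is well defined by the definition of $T_{\ell,\mu}$. For $s\ge2$ let $c=z_s-z_1\ne0$, and let $h\in\lie h$ satisfy $\alpha(h)=(\mu,\alpha)$ for all $\alpha$. On the weight space $(M_s)_{\lambda_s-\beta}$ put
$$\phi_s=c^{(\mu,\beta)}\exp\big(-h\otimes\log(1+t/c)\big).$$
The series is finite because $M_s$ is graded and finite--dimensional. This operator fixes $v_{M_s}$ and conjugates $x^-_\alpha\otimes f$ to $x^-_\alpha\otimes(t+c)^{(\mu,\alpha)}f$, as required.

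Now let $u\in\cI(M_1^{z_1}*\cdots*M_k^{z_k})$ have weight $-\beta$ and degree $r$, and choose $u'$ as above. Applying $\phi_1\otimes\cdots\otimes\phi_k$ shows that $\theta(u+u')$ kills the generator of $(T_{\ell,\mu}M_1)^{z_1}\otimes M_2^{z_2}\otimes\cdots\otimes M_k^{z_k}$. The element $\theta(u+u')$ is $\tau_\mu(u)$ plus terms of degree less than $r+(\mu,\beta)$. Hence $\tau_\mu(u)$ kills the generator of the fusion product.
\end{proof}

\subsection{} We can now state the main theorem in full.

\begin{thm}\label{main}
Let $M$ be a highest weight module of weight $\lambda$.
\begin{enumerate}
\item[(i)] There is an integer $0\le\kappa(M)\le\max\{0,\lambda(h_\Theta)-1\}$ such that the following are equivalent for $\ell\in\Z_+$:
\begin{enumerate}
\item[(a)] $\ell\ge\kappa(M)$;
\item[(b)] $D(\ell,\ell\mu)*M\cong T_{\ell,\mu}M$ for all $\mu\in\Gamma$;
\item[(c)] $M\lv\ell$ is acyclic.
\end{enumerate}
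\item[(ii)] Suppose that $M=M_1^{z_1}*\cdots*M_k^{z_k}$, where $k=1$ is allowed. Let $\ell_1\ge\cdots\ge\ell_m\ge\kappa(M)$ and $\mu_1,\dots,\mu_m\in\Gamma$. For all choices of the remaining parameters,
$$D(\ell_1,\ell_1\mu_1)*\cdots*D(\ell_m,\ell_m\mu_m)*M_1^{z_1}*\cdots*M_k^{z_k}\cong T_{\ell_1,\mu_1}\cdots T_{\ell_m,\mu_m}M$$
as graded $\lie g[t]$--modules. If all $\ell_s$ equal $\ell$ and $\mu=\sum_s\mu_s$, this module is $T_{\ell,\mu}M$. Its character at level $\ell$ is then $\Delta_{y_\mu}(\ch M\lv\ell)$, up to a shift of degrees.
\item[(iii)] For $M$ as in {\rm(ii)}, $\ell\ge\kappa(M)$ and $\nu_1,\dots,\nu_k\in\Gamma$,
$$(T_{\ell,\nu_1}M_1)^{z_1}*\cdots*(T_{\ell,\nu_k}M_k)^{z_k}\cong T_{\ell,\nu_1+\cdots+\nu_k}M .$$
\end{enumerate}
\end{thm}

\subsection{} The theorem rests on the following proposition, whose proof occupies Section \ref{proofkey}.

\begin{prop}\label{key}
Let $M$ be a highest weight module of weight $\lambda$ and let $\ell\in\Z_+$.
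\begin{enumerate}
\item[(i)] For $\mu\in\Gamma$ we have $(T_{\ell,\mu}M)\lv\ell\simeq\cD_{y_\mu}M\lv\ell$. The generator of the right hand side has weight $t_\mu(\ell\Lambda_0+\lambda)$.
\item[(ii)] If $N$ is an acyclic $\hb$--module and $\Lambda$ is dominant integral, then $N\otimes\C_\Lambda$ is acyclic.
\item[(iii)] If $\lambda(h_\Theta)\le\ell+1$, then $M\lv\ell$ is acyclic.
\item[(iv)] If $\ch_{\lie h}T_{\ell,\mu}M=\ch_{\lie h}D(\ell,\ell\mu)\cdot\ch_{\lie h}M$ for all $\mu\in L\cap P^+$, then $M\lv\ell$ is acyclic.
\end{enumerate}
\end{prop}

By (D1) and (D3), the functor $\cD_{y_\mu}$ takes Demazure modules to Demazure modules of the same level. Comparing highest weights in part (i) gives
\begin{equation}\label{TD}
T_{\ell,\mu}D(\ell,\lambda)\cong D(\ell,\lambda+\ell\mu),\qquad\text{and in particular}\qquad T_{\ell,\mu}\C\cong D(\ell,\ell\mu).
\end{equation}
Lemma \ref{surj}, with a trivial first factor, now gives for every $M$, $\ell$ and $\mu$ a surjection
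\begin{equation}\label{can}
T_{\ell,\mu}M\longrightarrow D(\ell,\ell\mu)*M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa(M)$ be the least $\ell\in\Z_+$ for which $M\lv\ell$ is acyclic. By Proposition \ref{key}(iii) it exists and satisfies the stated bound. By Proposition \ref{key}(ii), conditions (a) and (c) are equivalent. If (c) holds, the two sides of \eqref{can} have the same dimension, by Proposition \ref{key}(i) and Lemma \ref{basic}(iii). This gives (b). Conversely (b) implies (c) by Proposition \ref{key}(iv). This proves (i).

For (ii), apply Lemma \ref{surj} $m$ times, inserting a trivial factor each time. We obtain a surjection from $T_{\ell_1,\mu_1}\cdots T_{\ell_m,\mu_m}M$ onto the fusion product. If $\ell\ge\kappa(M)$, then $\kappa(T_{\ell,\mu}M)\le\ell$ by Lemma \ref{basic}(ii) and Proposition \ref{key}(i). So each $T_{\ell_s,\mu_s}$ is applied to a module of threshold at most $\ell_s$, and multiplies its dimension by $\dim D(\ell_s,\ell_s\mu_s)$. The surjection is therefore an isomorphism.

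Since $\tau_\nu(\cI(M))\subset\cI(T_{\ell,\nu}M)$, there is a surjection $T_{\ell,\mu+\nu}M\to T_{\ell,\mu}T_{\ell,\nu}M$. For $\ell\ge\kappa(M)$ the dimensions agree, by \ref{demmod}(2). This gives the statement on equal levels. The character formula follows from Lemma \ref{basic}(ii).

For (iii), Lemma \ref{surj} gives a surjection from $T_{\ell,\nu_1}\cdots T_{\ell,\nu_k}M$ onto the left hand side. The source has dimension $\prod_s\dim D(\ell,\ell\nu_s)\dim M_s$. By \eqref{can} the target has at least this dimension.
\end{proof}

\begin{cor}
Let $\ell\ge1$. Suppose that $M$ has a graded filtration with quotients $D(\ell,\nu_s)$, generated in degrees $r_s$. Then $\kappa(M)\le\ell$, and $D(\ell,\ell\mu)*M$ has a graded filtration with quotients $D(\ell,\nu_s+\ell\mu)$, generated in degrees $r_s+(\mu,\lambda-\nu_s)$. When $\lambda(h_\Theta)\le\ell$, this applies to any graded composition series of $M$.
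\end{cor}
\begin{proof}
The quotients are acyclic at level $\ell$, by (D3) and Lemma \ref{basic}(ii). So $M\lv\ell$ is acyclic and $\cD_{y_\mu}$ is exact on the filtration. Now use \eqref{TD}, Proposition \ref{key}(i) and \eqref{transl}. For the last assertion, note that every composition factor $V(\nu)$ of $M$ has $\nu(h_\Theta)\le\lambda(h_\Theta)$.
\end{proof}

\begin{rem}
For $M=D(\ell,\lambda)$, part (ii) of the theorem is \eqref{old}. Part (iii) allows several factors whose weights are not in $\ell\Gamma$. For example, suppose that $\lambda_s(h_\Theta)\le\ell$ for each $s$ and $\sum_s\lambda_s(h_\Theta)\le\ell+1$. Then, with the same parameters on both sides,
$$D(\ell,\lambda_1+\ell\nu_1)*\cdots*D(\ell,\lambda_k+\ell\nu_k)\cong T_{\ell,\nu_1+\cdots+\nu_k}\big(V(\lambda_1)*\cdots*V(\lambda_k)\big).$$
\end{rem}

\section{Proof of Proposition \ref{key}}\label{proofkey}

\subsection{Proof of part (i)} Put $N=M\lv\ell$. Write $t_\mu=w\sigma$ with $w\in\hW$ and $\sigma\in\Sigma$, and lift $\sigma$ so that $\tau_\mu=\operatorname{Ad}(\dot w)\circ\sigma$. Let $\mathbf P$ and $\mathbf P'$ be the standard parabolic subgroups with Weyl groups $W$ and $\sigma W\sigma^{-1}$. Then $\sigma_*N$ is a $\mathbf P'$--module.

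Let $X$ be the closure of the orbit $O=\mathbf Pw\mathbf P'/\mathbf P'$. It is a normal Schubert variety in a component of the affine Grassmannian. Since $X_{w_0w}\to X$ is a $\mathbf P'/\mathbf B$--bundle, we have
$$\cD_{y_\mu}N=H^0(X,\cL(\sigma_*N))^*.$$
The $\mathbf P$--orbits in $X$ are indexed by certain $\nu\in\Gamma\cap(\mu+L)$, and have dimension $\sum_{\alpha\in R^+}(\nu,\alpha)$. These dimensions all have the same parity. So $X\setminus O$ has codimension at least two, and the sections over $X$ are the sections over $O$.

The stabilizer $\mathbf P\cap w\mathbf P'w^{-1}$ is connected. Its Lie algebra is the completion of
$$\lie s=\tau_\mu(\lie n^-[t])\oplus\hh\oplus t\lie h[t]\oplus\lie n^+[t].$$
The fibre of $\cL(\sigma_*N)$ at $w$ is dual to the $\lie s$--module $N'$ obtained by transporting $N$ by $\tau_\mu$. For every finite--dimensional $\mathbf P$--module $Y$, Frobenius reciprocity gives
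$$\Hom_{\mathbf P}(\cD_{y_\mu}N,Y)=\Hom_{\lie s}(N',Y).$$

The module $N'$ is generated by $v_M$ over $\tau_\mu(\lie n^-[t])$, with annihilator $\tau_\mu(\cI(M))$. In $N'$ the vector $v_M$ has weight $t_\mu(\ell\Lambda_0+\lambda)$ and is killed by $t\lie h[t]\oplus\lie n^+[t]$. By the Poincar\'e--Birkhoff--Witt theorem, $\Hom_{\lie s}(N',Y)$ is the space of vectors of that weight in $Y$ which are killed by $t\lie h[t]\oplus\lie n^+[t]$ and by $\tau_\mu(\cI(M))$. The same functor of $Y$ is represented by the corresponding shift of $(T_{\ell,\mu}M)\lv\ell$. The two modules are therefore isomorphic. \qed

\subsection{Proof of part (ii)} Let $\bi$ be a reduced word for $w$, put $Z=Z_\bi$, and use the notation of (D4). For a rational weight $\xi$ put
$$\cM(\xi)=\cO_Z(\lfloor E(\xi)\rfloor).$$
Part (ii) is the case $\xi=\Lambda$ of the next lemma. In finite type, (ii) also follows from the Pieri--Chevalley filtrations of \cite{Ma} and \cite{LS}. The wall crossing below is modelled on the alcove paths of Lenart and Postnikov \cite{LP}.

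\begin{lem}\label{floor}
If $N$ is acyclic and $\xi$ is rational and dominant, then $H^p(Z,\cM(\xi)\otimes\pi^*\cL(N))=0$ for all $p>0$.
\end{lem}
\begin{proof}
We use induction on the length $n$ of $\bi$. The case $n=0$ is trivial.

Adding a small strictly dominant weight to $\xi$ does not change $\cM(\xi)$. The coroots $h_{\beta_a}$ are pairwise non--proportional. So we may assume that $\xi$ is strictly dominant, that no $\xi(h_{\beta_a})$ is an integer, and that for each $0<c<1$ at most one $c\,\xi(h_{\beta_a})$ is an integer.

For small $c>0$ we have $\cM(c\xi)=\cO_Z$, and the vanishing holds because $N$ is acyclic. Let $c$ increase to $1$. The bundle changes only at the finitely many points $\eta=c\xi$ where some $\eta(h_{\beta_a})$ is an integer. At such a point put $\eta_\pm=(c\pm\epsilon)\xi$, with $\epsilon>0$ small and rational. Then
$$\cM(\eta_+)=\cM(\eta)=\cM(\eta_-)(Z_a).$$
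We assume the vanishing for $\eta_-$ and prove it for $\eta_+$. Let $\bi'$ be $\bi$ without its $a$--th letter, so that $Z_a=Z_{\bi'}$.

\emph{Case 1: $\bi'$ is reduced.} Mark the objects attached to $\bi'$ by a prime, and write $\{\cdot\}$ for the fractional part. Since $\eta(h_{\beta_a})\in\Z$, we have $\lfloor E(\eta)\rfloor=E(\eta)-\sum_{b\ne a}\{\eta(h_{\beta_b})\}Z_b$. In $\operatorname{Pic}(Z_a)\otimes\Q$ this class restricts to
$$\sum_{b\ne a}\big(\eta(h_{\beta'_b})-\{\eta(h_{\beta_b})\}\big)Z'_b .$$
This is the class of a line bundle and the $Z_b'$ form a basis, so the coefficients are integers. They must then be the integers $\lfloor\eta(h_{\beta_b'})\rfloor$. Hence there is an exact sequence
$$0\to\cM(\eta_-)\to\cM(\eta_+)\to\cM'(\eta)\to0.$$
Tensor it with $\pi^*\cL(N)$ and apply the induction hypothesis to the last term.

\emph{Case 2: $\bi'$ is not reduced.} Then $\dim\pi(Z_a)\le n-2$. Write $E(\eta_\pm)=\pi^*H_\pm$, with $H_\pm$ a $\Q$--Cartier divisor on $X_w$. As $X_w$ is normal, $\pi_*\cM(\eta_\pm)=\cO_{X_w}(\lfloor H_\pm\rfloor)$. These two sheaves are equal because $Z_a$ is exceptional. No coefficient $\eta_\pm(h_{\beta_b})$ is an integer, so (D4) gives
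$$\cM(\eta_\pm)\cong\omega_Z\big(\lceil E(\eta_\pm+\hat\rho)\rceil\big).$$
By Section \ref{KV} these sheaves have no higher direct images. The projection formula now shows that the two bundles $\cM(\eta_\pm)\otimes\pi^*\cL(N)$ have the same cohomology.
\end{proof}

\subsection{Proof of part (iii)} Every composition factor $V(\nu)$ of $M$ has $\nu\in\lambda-Q^+$, and hence $\nu(h_\Theta)\le\ell+1$. Put $\Lambda=\ell\Lambda_0+\nu$. Then $\Lambda+\hat\rho$ is dominant, and $V(\nu)\lv\ell=\cD_{w_0}\C_\Lambda$ by the Borel--Weil theorem. By Lemma \ref{basic}(ii) it suffices to prove that $\C_\Lambda$ is acyclic.

This is the usual argument; compare \cite[Section 2.3]{Br}. For small rational $\epsilon>0$ the weight $\xi=\Lambda+(1+\epsilon)\hat\rho$ is strictly dominant, and $\pi^*\cL(\C_\Lambda)\cong\omega_Z(\lceil E(\xi)\rceil)$ by (D4). The higher cohomology vanishes by Section \ref{KV}. \qed

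\subsection{Proof of part (iv)} In this proof all weights and characters are restricted to $\lie h$. Let $\bar\alpha_j\in R$ be the restriction of $\alpha_j$, and let $\bar s_j\in W$ be the reflection in $\bar\alpha_j$. We let $s_j$ act on $P$ at level $\ell$:
$$s_j\chi=\chi-(\ell\Lambda_0+\chi)(h_j)\,\bar\alpha_j .$$
This is an affine map with linear part $\bar s_j$. If $f(\chi)$ denotes the coefficient of $e^\chi$ in $f$, then
\begin{equation}\label{coef}
(\Delta_jf)(\chi)=f(\chi)+\sum_{r\ge1}\Big(f(\chi+r\bar\alpha_j)-f\big(s_j(\chi+r\bar\alpha_j)\big)\Big).
\end{equation}

Put $N=M\lv\ell$. For a word $\bi$, define the Demazure module $V_\bi$ and the \emph{defect} $g_\bi$ by
$$V_\bi=\cD_\bi\C_{\ell\Lambda_0},\qquad g_\bi=\ch\cD_\bi N-\ch V_\bi\cdot\ch M .$$
Then $g_\emptyset=0$ and $g_{j\bi}$ is $s_j$--invariant. By (D2) and (D3),
\begin{equation}\label{rec}
g_{j\bi}=\Delta_j(g_\bi)+\ch\cD_j^1\cD_\bi N .
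\end{equation}
If all defects vanish, then $N$ is acyclic by \eqref{rec} and Lemma \ref{basic}(i). We assume that some defect is non--zero and derive a contradiction.

\emph{Step 1: heights.} Fix the $W$--orbit $\Omega$ of a regular element of $L$. For a word $\bi$, $\xi\in\Omega$ and $\chi\in P$, define the integer
$$\hgt(\bi,\xi,\chi)=(\chi,\xi)-\max\{(\chi',\xi):\chi'\in\wt V_\bi\}.$$
The set $\wt V_{j\bi}$ is $s_j$--stable, and $\wt V_\bi\subset\wt V_{j\bi}\subset\wt V_\bi-\Z_+\bar\alpha_j$. Hence
\begin{gather}
\hgt(j\bi,\xi,\chi)\le\hgt(\bi,\xi,\chi),\quad\text{with equality if }(\bar\alpha_j,\xi)>0,\label{h1}\\
\hgt(j\bi,\bar s_j\xi,s_j\chi)=\hgt(j\bi,\xi,\chi).\label{h2}
\end{gather}

For any $\hb$--module $A$ of level $\ell$, right exactness shows that the weights of $\cD_jA$ lie on segments $[\chi,s_j\chi]$ with $\chi\in\wt A$. By induction on the length of $\bi$, the support of $g_\bi$ lies in the convex hull of $\wt V_\bi+\wt M$. So the heights of all triples $(\bi,\xi,\chi)$ with $g_\bi(\chi)\ne0$ are bounded above, uniformly in $\bi$. Let $p$ be their maximum.

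\emph{Step 2: the defect at height $p$ does not decrease.} We claim that
\begin{equation}\label{mono}
g_{j\bi}(\chi)\ge g_\bi(\chi)\qquad\text{if }\ \hgt(\bi,\xi,\chi)=p\ \text{ and }\ (\bar\alpha_j,\xi)>0 .
\end{equation}
Let $\chi'=\chi+r\bar\alpha_j$ with $r\ge1$. By \eqref{h1} and \eqref{h2},
$$\hgt(\bi,\bar s_j\xi,s_j\chi')\ge\hgt(j\bi,\bar s_j\xi,s_j\chi')=\hgt(j\bi,\xi,\chi')=\hgt(\bi,\xi,\chi')>p .$$
Thus $g_\bi(\chi')=g_\bi(s_j\chi')=0$. By \eqref{coef} we get $(\Delta_jg_\bi)(\chi)=g_\bi(\chi)$, and \eqref{mono} follows from \eqref{rec}.

It follows that $g_\bi(\chi)\ge0$ for every triple $(\bi,\xi,\chi)$ of height $p$. This is clear for the empty word. For a triple $(j\bi,\xi,\chi)$ we may assume that $(\bar\alpha_j,\xi)>0$, by \eqref{h2} and the $s_j$--invariance of $g_{j\bi}$. Then $(\bi,\xi,\chi)$ has height $p$ by \eqref{h1}, and we conclude by \eqref{mono} and induction.

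Call a triple \emph{extremal} if it has height $p$ and $g_\bi(\chi)>0$. We have shown that extremal triples exist. By \eqref{h1}, \eqref{h2} and \eqref{mono},
\begin{equation}\label{move}
(\bi,\xi,\chi)\text{ extremal and }(\bar\alpha_j,\xi)>0\quad\Longrightarrow\quad(j\bi,\bar s_j\xi,s_j\chi)\text{ extremal}.
\end{equation}

\emph{Step 3: passing to a $\lie g$--stable Schubert variety.} Let $(\bi,\xi,\chi)$ be extremal. Let $y=ut_\xi$ be the longest element of the coset $Wt_\xi$, and choose a reduced expression $y=s_{j_n}\cdots s_{j_1}$. For each $a$, the root
$$s_{j_1}\cdots s_{j_{a-1}}\alpha_{j_a}=\alpha+r\delta$$
is positive, and its image $u\alpha+(r-(\alpha,\xi))\delta$ under $y$ is negative. Therefore $(\alpha,\xi)\ge r\ge0$. Since $\xi$ is regular, $(\alpha,\xi)>0$. In other words, $(\bar\alpha_{j_a},\bar s_{j_{a-1}}\cdots\bar s_{j_1}\xi)>0$.

We may thus apply \eqref{move} with $j_1,\dots,j_n$ in turn. This gives $g_{\bi'}\ne0$ for $\bi'=j_n\cdots j_1\bi$. Append a reduced word of $w_0$ on the right of $\bi'$. The defect does not change, since $\cD_{w_0}$ fixes $N$ and $\C_{\ell\Lambda_0}$. The Demazure product of the new word is the longest element of a double coset of $W$ in $\hW$, so it equals $y_\mu$ for some $\mu\in L\cap P^+$. By part (i),
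$$\ch T_{\ell,\mu}M-\ch D(\ell,\ell\mu)\cdot\ch M=g_{\bi'}\ne0 .$$
This contradicts the hypothesis, and completes the proof of Proposition \ref{key}. \qed

\section{Thresholds of Weyl, irreducible and Demazure modules}\label{thresholds}

\subsection{} We now evaluate $\kappa$ on the standard families.

\begin{thm}\label{values}
Let $0\neq\lambda\in P^+$.
\begin{enumerate}
\item[(i)] A highest weight module $M$ of weight $\lambda$ has $\kappa(M)=0$ if and only if $M=\Wl(\lambda)$.
\item[(ii)] $\kappa(V(\lambda))=\lambda(h_\Theta)-1$.
\item[(iii)] If $1\le k\le\lambda(h_\Theta)$, then $k-1\le\kappa(D(k,\lambda))\le k$.
\item[(iv)] If moreover $\lie g$ is simply laced, then $\kappa(D(k,\lambda))=k-1$.
\end{enumerate}
\end{thm}

The behaviour of Weyl modules under Demazure functors of level zero was studied by Kato \cite{Ka1}. Here their acyclicity is a consequence of Theorem \ref{main}.

\begin{proof}[Proof of {\rm(i)}, {\rm(ii)} and {\rm(iii)}]
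By definition and \eqref{can} there are surjections $\Wl(\lambda)\to T_{0,\mu}M\to M$. If $M=\Wl(\lambda)$, both are isomorphisms, and so $\kappa(M)=0$. Conversely, take $\mu$ with all $(\mu,\alpha_i)$ greater than the top degree of $\Wl(\lambda)$. Then $\tau_\mu(\cI(M))$ acts as zero on $\Wl(\lambda)$, so $T_{0,\mu}M=\Wl(\lambda)$. If $\kappa(M)=0$, this module is $M$. This proves (i).

Next we prove a lower bound for any $M$. Put $e_0=x_\Theta^-\otimes t$, and let $n$ be maximal with $e_0^nv_M\ne0$. The functor $\cD^1_0$ is computed on $\mathbb P^1$. So it depends only on the action of $\hh\oplus\C e_0$, and it is left exact on modules for this algebra. The span of the vectors $e_0^rv_M$ in $M\lv\ell$ is the tensor product of an irreducible $\lie{sl}_2$--module with a character $\chi$, where $\chi(h_0)=\ell-\lambda(h_\Theta)+n$. The functor $\cD_0^1$ vanishes on it only if $\chi(h_0)\ge-1$. Hence
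$$\kappa(M)\ge\lambda(h_\Theta)-n-1 .$$

For $V(\lambda)$ we have $n=0$, and (ii) follows from the upper bound in Theorem \ref{main}. For $D(k,\lambda)$ we have $n\le\lambda(h_\Theta)-k$ by \ref{demmod}(1). This gives the lower bound in (iii). The upper bound holds because $D(k,\lambda)\lv k$ is acyclic.
\end{proof}

\subsection{} The proof of (iv) uses the functors
$$\cD^p_\infty N=\varinjlim_{w\in\hW}\cD_w^pN,\qquad\cD_\infty=\cD^0_\infty .$$
The limit is over the Bruhat order, which is directed, and the transition maps are dual to restriction. These functors again fit into long exact sequences. Part (i) of the next lemma is a form of the known adjunction property of Demazure functors; see \cite{FKM} and \cite{Ka2}.

\begin{lem}\label{flip}
\begin{enumerate}
\item[(i)] For $\hb$--modules $A,B$ and $w\in\hW$ there is a natural isomorphism
$$\cD_\infty(\cD_wA\otimes B)\cong\cD_\infty(A\otimes\cD_{w^{-1}}B).$$
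If $A$ and $B$ are acyclic, the same holds for $\cD^1_\infty$.
\item[(ii)] Let $A$ be a finite--dimensional graded $\lie g[t]$--module with $A\lv\ell$ acyclic. Then the natural map $A\lv{\ell+1}\to\cD_\infty A\lv{\ell+1}$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The elements $y$ with $ys_j<y$ are cofinal, and for these $X_y$ is a $\mathbb P^1$--bundle over its image in $\mathbf G/\mathbf P_j$. Hence the map $C\to\cD_jC$ always induces an isomorphism on $\cD_\infty$. It induces an isomorphism on $\cD_\infty^1$ if $\cD_j^1C=0$. Apply this to $C=\cD_jA\otimes B$ and to $C=A\otimes\cD_jB$. In both cases $\cD_jC=\cD_jA\otimes\cD_jB$ by (D2), and $\cD_j^1C=0$ if $A$ and $B$ are acyclic. This is the case $w=s_j$, and the general case follows by iteration.

(ii) Put $N=A\lv{\ell+1}$, so that $N=\cD_{w_0}N$. The elements $w$ that are longest in $wW$ are cofinal. Each is reached from $w_0$ by left multiplications that increase the length. So it suffices to show that $\cD_wN\to\cD_{s_jw}N$ is injective when $w$ is longest in $wW$ and $s_jw>w$.

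Take a reduced word $\bi$ of $w$ and work on $Z=Z_{j\bi}$, where $Z_1=Z_\bi$. For small rational $\epsilon>0$ put $\xi=\Lambda_0-\epsilon w^{-1}\hat\rho$. This weight is dominant, because $w\alpha_i<0$ for all $i\in I$. We have $w\beta_1=\alpha_j$, and $w\beta_a<0$ for $a>1$. Hence $\lfloor E(\xi)\rfloor=E(\Lambda_0)-Z_1$. Lemma \ref{floor}, applied to $A\lv\ell$, gives $H^1(Z,\pi^*\cL(N)(-Z_1))=0$. So restriction of sections to $Z_1$ is surjective, which is dual to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}{\rm(iv)}]
Put $\ell=k-1$. We show that $D(k,\lambda)\lv\ell$ is acyclic for all $\lambda\in P^+$, by induction on the dominance order. By \ref{demmod}(3) there is an exact sequence
$$0\to A\to B\to D\to0,\qquad B=\Wl(\lambda),\quad D=D(k,\lambda),$$
in which $A$ is filtered by shifts of modules $D(k,\nu)$ with $\nu<\lambda$. The module $A\lv\ell$ is acyclic by induction, and $B\lv\ell$ is acyclic by part (i) of the theorem.

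Fix $\mu\in L\cap P^+$. It suffices to prove that
$$\phi:\cD_{y_\mu}A\lv\ell\to\cD_{y_\mu}B\lv\ell$$
is injective. Indeed, right exactness and Lemma \ref{basic}(iii) then give $\dim T_{\ell,\mu}D=\dim D(\ell,\ell\mu)\dim D$. So \eqref{can} is an isomorphism for $D$, and Proposition \ref{key}(iv) applies.

The source of $\phi$ is an acyclic $\lie g[t]$--module of level $\ell$. By Lemma \ref{flip}(ii) it is enough to show that $\cD_\infty(\phi\otimes\C_{\Lambda_0})$ is injective. Put $U=\Wl(-w_0\mu)$. Since $\lie g$ is simply laced,
$$\cD_{y_\mu^{-1}}\C_{\Lambda_0}\simeq D(1,-w_0\mu)\lv1=U\lv1 .$$
By Lemma \ref{flip}(i), the map $\cD_\infty(\phi\otimes\C_{\Lambda_0})$ is identified with
$$\cD_\infty(A\lv\ell\otimes U\lv1)\to\cD_\infty(B\lv\ell\otimes U\lv1).$$
Its kernel is a quotient of $\cD^1_\infty(D\lv\ell\otimes U\lv1)=\cD_\infty^1(D\lv k\otimes U\lv0)$.

Now $D\lv k=\cD_w\C_\Lambda$ for some $w\in\hW$ and some dominant integral $\Lambda$, and $U\lv0$ is acyclic by part (i) of the theorem. Using Lemma \ref{flip}(i) again, we obtain
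$$\cD^1_\infty(D\lv k\otimes U\lv0)\cong\cD_\infty^1\big(\C_\Lambda\otimes\cD_{w^{-1}}U\lv0\big).$$
The right hand side vanishes by Lemma \ref{basic}(ii) and Proposition \ref{key}(ii).
\end{proof}

\begin{rem}
Part (iv) fails in every other type. If $\alpha_i$ is short, then $x_i^-\otimes t$ kills the generator of $D(1,2\omega_i)$ but not that of $\Wl(2\omega_i)$. Hence $\kappa(D(1,2\omega_i))=1$, by (i) and (iii).
\end{rem}

\section{Dependence on the parameters below the threshold}\label{dependence}

Below the threshold a fusion product may still be independent of its parameters, as happens for Kirillov--Reshetikhin modules \cite{N3}. We show that this is not so in general.

\begin{thm}\label{example}
Let $\ell\ge1$, let $\alpha_i$ be a long simple root, and put $r=\ell+2$. There is a graded quotient $M$ of $D(r,5r\omega_i)$ such that the fusion products
$$D(\ell,\ell\omega_i)^{z_1}*D(\ell,\ell\omega_i)^{z_2}*M^0$$
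for $(z_1,z_2)=(1,-1)$ and $(z_1,z_2)=(1,2)$ have different graded characters.
\end{thm}

\subsection{} We first construct $M$. Let $\mathcal S$ be the ring of symmetric polynomials in $u_1,\dots,u_r$. Define a graded homomorphism $\psi:\mathcal S\to\C[a,b]$ by the substitution
$$u_1=a-(r-1)b,\qquad u_2=\cdots=u_r=a+b .$$
It sends the mean $\bar u$ of the $u_s$ to $a$. It sends $\sum_s(u_s-\bar u)^n$ to $((1-r)^n+r-1)b^n$, which is non--zero for $n=2,3$ because $r\ge3$. Hence $\psi(\mathcal S)=\C[a,b^2,b^3]$.

Let $J_0$ be the ideal of $\C[a,b^2,b^3]$ spanned by $b^2$, $ab^2$ and all monomials of degree at least $4$. Note that $b^3\notin J_0$. Put $J=\psi^{-1}(J_0)$. This is a homogeneous ideal of $\mathcal S$ containing all homogeneous elements of degree at least $4$.

For a module $V$ with highest weight $\lambda$, write $V_{(n)}$ for the weight space of weight $\lambda-n\alpha_i$. For the modules considered here it is a quotient of $S^n(\C[t])$, where $f\in\C[t]$ stands for $x_i^-\otimes f$. Since $\alpha_i$ is long, $\omega_i\in\Gamma$. By \eqref{TD}, the space $D(k,k\omega_i)_{(n)}$ is spanned by $(x_i^-)^nv$, and it is non--zero exactly when $n\le k$.

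Let $D=D(r,5r\omega_i)$ and $A_0=\C[t]/(t^5)$. By \eqref{TD}, $D_{(n)}$ is a quotient of $S^n(A_0)$. By \ref{demmod}(2) it has dimension $\binom{n+4}{4}$ for $n\le r$. So $D_{(n)}=S^n(A_0)$ for $n\le r$.

Pair $t^{n_1}\cdots t^{n_r}\in S^r(A_0)$ with $p\in\mathcal S$ by taking the coefficient of $\prod_su_s^{4-n_s}$ in $p$. Let $Y\subset D_{(r)}$ be the annihilator of $J$. The annihilator of $Y$ in $\mathcal S$ is then $J$. The space $Y$ has two further properties.
\begin{itemize}
\item It is graded and $\lie h[t]$--stable. Indeed, for $n\ge1$ the action of $h\otimes t^n$ is adjoint to multiplication by $-\alpha_i(h)\sum_su_s^n$.
\item It is killed by $\lie n^+[t]$. Indeed, $Y$ lies in degrees at least $4r-3$, while $D_{(r-1)}$ lies in degrees at most $4r-4$. The positive roots other than $\alpha_i$ act as zero for reasons of weight.
\end{itemize}
Put $M=D/\bu(\lie g[t])Y=D/\bu(\lie n^-[t])Y$. Then
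$$M_{(n)}=S^n(A_0)\quad(n<r),\qquad M_{(r)}=S^r(A_0)/Y .$$

\subsection{Proof of Theorem \ref{example}} Let $z_1,z_2$ be distinct and non--zero, and put
$$\mathbf V=D(\ell,\ell\omega_i)^{z_1}\otimes D(\ell,\ell\omega_i)^{z_2}\otimes M^0,\qquad \varphi(t)=(t-z_1)(t-z_2).$$
Decompose $A=\C[t]/(t^5\varphi)$ as $A_0\oplus\C\epsilon_1\oplus\C\epsilon_2$, where $\epsilon_j$ is the idempotent supported at $z_j$. Since $\ell+1=r-1$, we have
$$\mathbf V_{(r)}=S^r(A)\big/\big(Y+\epsilon_1^{r-1}A+\epsilon_2^{r-1}A\big),$$
with products taken in the symmetric algebra of $A$.

The sum of the finite residues of $fp/(t^5\varphi)$ is a perfect pairing between $A$ and the polynomials $p$ of degree at most $6$. It identifies $S^r(A)^*$ with the space of $p\in\mathcal S$ of degree at most $6$ in each variable. We describe three annihilators in this space.
\begin{enumerate}
\item[(1)] $p$ kills $Y$ if and only if $p/\prod_s\varphi(u_s)$ vanishes in $\mathcal S/J$. The denominator is a unit in $\mathcal S/J$, so this means $p\in J$.
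\item[(2)] $p$ kills $\epsilon_j^{r-1}A$ if and only if $p(u,z_j,\dots,z_j)=0$. This holds for both $j$ exactly when $\varphi(a+b)$ divides $\psi(p)$ in $\C[a,b]$.
\item[(3)] The pairing of $t^n$ with $u^{n'}$ is $0$ for $n+n'<6$ and is $1$ for $n+n'=6$. So $p$ kills all $t^{n_1}\cdots t^{n_r}$ with $\sum_sn_s\le6r-5$ if and only if $p$ has total degree at most $4$.
\end{enumerate}
Let $c$ be the dimension of $\{p\in\ker\psi:\deg p\le4\}$, which does not depend on $z_1,z_2$. By (1)--(3),
$$\dim\big(\mathbf V/F^{6r-5}\mathbf V\big)_{(r)}=c+\dim\{q\in J_0:\ \deg q\le4,\ \ \varphi(a+b)\mid q\}.$$

Let $q=\varphi(a+b)\,q_1$ lie in the last space, so that $\deg q_1\le2$. Since $\varphi(0)\ne0$, the lowest terms of $q$ and $q_1$ are proportional. The definition of $J_0$ then forces $q_1\in\C b^2$. Finally,
$$\varphi(a+b)\,b^2=z_1z_2\,b^2-(z_1+z_2)(ab^2+b^3)+(a+b)^2b^2$$
belongs to $J_0$ if and only if $z_1+z_2=0$.

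So the part of this weight space of the fusion product in degrees greater than $6r-5$ has dimension $c+1$ if $z_1+z_2=0$, and dimension $c$ otherwise. \qed

\end{document}
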